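# Testing Quantum Devices with an Untrusted Phase Reference: Sharp Limits for Intercept-Resend Strategies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive analytic limits on the homodyne data that measure-and-prepare devices can produce from finitely many test states. For a trusted phase reference, we obtain a closed formula for the exact trade-off between gain and mean noise, for any number of phase-shift-keyed coherent states of any amplitude. We then let the adversary control the phase reference, while the receiver records only two Stokes operators and the mean total photon number $N$. Häseler, Moroder, and Lütkenhaus left open whether such data can verify entanglement. We show that they can, and we locate the threshold variance, which is of order $N$, to within $O(N^{1/3})$. Within the two-mode description of the detector, three coherent states and a sufficiently bright, untrusted reference certify every phase-insensitive Gaussian channel that is not entanglement breaking.

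## I. INTRODUCTION

A quantum memory or transmission line is useful for quantum communication only if it does something that a measurement followed by a state preparation cannot do. In quantum key distribution (QKD), such a classical device is an intercept-resend attack, and data that it can reproduce yield no secret key [1]. A practical test should exclude classical devices using few input states and the detectors already present in the setup.

Häseler, Moroder, and Lütkenhaus [2], building on Ref. [3], based such tests on the partial transposition of an expectation value matrix (EVM). For two coherent states and quadrature detection, they found numerically that their criterion meets the curve of an explicit attack. They also showed that the test fails if the adversary can alter the local oscillator, and that it is restored by measuring the Stokes operator $\hat S_1$, which requires a modified receiver. The total intensity $\hat S_0$ is easier to obtain, being the sum of the two homodyne photocurrents. With $\hat S_0$, however, their criterion detected no entangled state. They left open whether the method or the data were at fault, and they asked which EVMs are physical.

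Later work extended the EVM test to $M$ coherent states on a circle and found numerically that three weak states attain the optimal noise tolerance [4]. Numerical methods also cover entanglement quantification and mixed test states [5]. A tight analytic noise benchmark is known for a Gaussian continuum of coherent states [6]. All these benchmarks assume a trusted phase reference. The fiber experiment of Ref. [7] dropped this assumption by using a separate monitor diode, and monitoring or locally generating the reference remain the standard remedies [8]. Criteria that allow an arbitrary local oscillator exist for the different tasks of detecting entanglement or squeezing of a given state [9]. To our knowledge, the total-intensity question has remained open, and no exact noise benchmark has been derived for general $M$.

Here we obtain three main results.

1. With a trusted reference, the classical limit on gain and mean noise has a closed form for every $M$ and every amplitude. The EVM criterion is necessary and sufficient for these data (Observation 4).
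2. The total intensity suffices to verify entanglement in the binary protocol of Ref. [2]. We give a criterion and an attack whose threshold variances agree in both the leading term, of order $N$, and the next term, of order $\sqrt N$ (Observation 7).
3. For an arbitrary ensemble of test states, distrust of the reference adds only a constant to the benchmark, in units of photon counts (Observation 8).

Section II sets up the method and shows that physical EVMs admit no finite algebraic description. Section III treats phase-shift keying with a trusted reference, and Section IV removes the trust. Section V compares the result with a measurement of $\hat S_1$ and shows that the two-mode description of the detector is essential. Section VI concludes. Two longer proofs are given in the appendices.

## II. GENERAL VERIFICATION METHOD

Alice sends the state $\rho_j$ with probability $\pi_j$, and Bob determines expectation values $\langle\cdot\rangle_j$ of the output. A bar denotes the average over $j$. As in Ref. [2], all measured moments are taken to be finite and exactly known.

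A device is *classical* if it measures a POVM $\{E_k\}$ and prepares a state $\sigma_k$. Sums over $k$ may be integrals. These devices are the entanglement-breaking channels [10], and data that none of them reproduces verify effective entanglement.

### A. Expectation Value Matrices

For pure test states, the source is equivalent to the entangled state $\sum_j\sqrt{\pi_j}\,|j\rangle_A|\psi_j\rangle_B$. The device does not change the marginal $\rho_A$. The EVM $\chi$ collects the numbers $\langle |j\rangle\langle j'|\otimes \hat B\hat B'\rangle$ with $\hat B,\hat B'\in\{1,\hat x,\hat p\}$, where $\hat a=(\hat x+i\hat p)/\sqrt2$.

We call data *EVM-compatible* if the unknown entries can be chosen, consistently with $\rho_A$ and $[\hat x,\hat p]=i$, such that

$$\chi\ge0,\qquad \chi^{T_A}\ge0. \tag{1}$$

Classical data are EVM-compatible [2]. A solution of Eq. (1) need not come from a quantum state, so one might hope to complete the method by adding the missing physicality conditions. No finite list of algebraic conditions achieves this.

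*Observation 1:* The EVMs of physical states of a qubit and a mode do not form a semialgebraic set. In particular, they are described neither by finitely many polynomial inequalities nor by a finite semidefinite program with auxiliary variables.

*Proof:* Let $\hat C=|1\rangle\langle0|\otimes\hat a+|0\rangle\langle1|\otimes\hat a^\dagger$ be the Jaynes–Cummings coupling. Since $\hat C^2=\hat a^\dagger\hat a+|1\rangle\langle1|$, both $\langle\hat C\rangle$ and $\langle\hat C^2\rangle$ are linear functions of $\chi$. Consider the values of $\langle\hat C\rangle$ on physical EVMs with $\langle\hat C^2\rangle=\langle\hat C\rangle^2$. They are exactly the eigenvalues $\pm\sqrt n$, $n=0,1,2,\dots$. If the physical EVMs were semialgebraic, the Tarski–Seidenberg theorem would make this set a finite union of points and intervals, which it is not. ∎

### B. Criterion Based on Estimation

We can avoid the physicality problem by treating measurement and preparation separately. Attach a complex label $\xi_j$ to each test state. For a given POVM, the probability of outcome $k$ and the conditional mean of the label are

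$$w_k=\sum_j\pi_j\mathrm{Tr}(E_k\rho_j),\qquad \tilde\xi_k=\frac1{w_k}\sum_j\pi_j\xi_j\mathrm{Tr}(E_k\rho_j).$$

Write $\|z\|^2=\sum_kw_k|z_k|^2$ and define

$$f=\sup_{\{E_k\}}\|\tilde\xi\|. \tag{2}$$

This constant depends only on the labeled source. The least mean-square error in estimating the label [11] is $\overline{|\xi_j|^2}-f^2$.

*Observation 2:* For any operator $\hat Z$ on Bob's system, a classical device satisfies

$$\big|\overline{\xi_j^*\langle\hat Z\rangle_j}\big|\le f\,\|z\|,\qquad z_k=\mathrm{Tr}(\sigma_k\hat Z). \tag{3}$$

*Proof:* The left side equals $|\sum_kw_k\tilde\xi_k^*z_k|$. Apply the Cauchy–Schwarz inequality. ∎

Two tasks remain: to compute $f$, and to bound $\|z\|$ by what Bob measures.

## III. APPLICATION TO PHASE-SHIFT KEYING

Let $M\ge2$, $\alpha>0$, and $\omega=e^{2\pi i/M}$. Alice sends the coherent states $|\alpha\omega^j\rangle$ with equal probabilities and labels $\xi_j=\omega^j$. Sorting photon numbers by their residue modulo $M$ gives orthonormal vectors $|\phi_n\rangle$ with

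$$|\alpha\omega^j\rangle=\sum_{n\in\mathbb Z_M}c_n\omega^{jn}|\phi_n\rangle,\qquad c_n^2=\lambda_n=e^{-\alpha^2}\sum_{k\equiv n}\frac{\alpha^{2k}}{k!},$$

where $c_n>0$. Define

$$f_M=\sum_{n\in\mathbb Z_M}c_nc_{n+1}. \tag{4}$$

In terms of the overlap $s=\langle-\alpha|\alpha\rangle$, we have $f_2=\sqrt{1-s^2}$.

The square-root measurement [11] projects onto the vectors $|u_k\rangle=M^{-1/2}\sum_n\omega^{kn}|\phi_n\rangle$. Since $\sum_k\omega^k|u_k\rangle\langle u_k|=\sum_n|\phi_n\rangle\langle\phi_{n+1}|$, its outcome probabilities obey

$$\sum_kP(k|j)\,\omega^k=f_M\,\omega^j. \tag{5}$$

### A. A Necessary and Sufficient Condition

The square-root measurement minimizes the error probability, but this does not imply that it minimizes the noise. An eavesdropper (Eve) could instead use outcomes of unequal reliability and resend larger amplitudes after the more reliable ones. The following property of the Poisson distribution will show that she gains nothing in this way.

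*Observation 3:* For $I\subseteq\mathbb Z_M$, let

$$\lambda(I)=\sum_{n\in I}\lambda_n,\qquad e(I)=\sum_{n:\ n,\,n+1\in I}c_nc_{n+1}.$$

Then $e(I)\le f_M\lambda(I)$ for all $M$, $\alpha$, and $I$.

The proof is given in Appendix A.

Bob's quadrature moments determine the output amplitude and the mean photon number,

$$\beta=\big|\overline{\omega^{-j}\langle\hat a\rangle_j}\big|,\qquad \bar n=\tfrac12\,\overline{\langle\hat x^2+\hat p^2-1\rangle_j}.$$

*Observation 4 (exact benchmark):* For every $M\ge2$ and $\alpha>0$, the following statements about a pair $\beta,\bar n\ge0$ are equivalent:

(a) A classical device produces it.

(b) It is EVM-compatible.

(c) $\beta\le f_M\sqrt{\bar n}$.

Moreover, the constant in Eq. (2) is $f=f_M$.

*Proof:* We already know that (a) implies (b).

Assume (b). In Alice's Fourier basis $|e_n\rangle=M^{-1/2}\sum_j\omega^{jn}|j\rangle$, the source state is $\sum_nc_n|e_n\rangle|\phi_n\rangle$, so $\langle e_n|\rho_A|e_n\rangle=\lambda_n$. By linearity, the entries of $\chi$ define

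$$Q_n=\big\langle|e_n\rangle\langle e_n|\otimes\hat a^\dagger\hat a\big\rangle\ge0,\qquad \beta_n=\big\langle|e_n\rangle\langle e_{n+1}|\otimes\hat a\big\rangle.$$

We have $\sum_nQ_n=\bar n$. Since $\sum_n|e_n\rangle\langle e_{n+1}|=\sum_j\omega^{-j}|j\rangle\langle j|$, we also have $|\sum_n\beta_n|=\beta$.

The Cauchy–Schwarz inequalities for the two positive forms in Eq. (1) give, respectively,

$$|\beta_n|^2\le\lambda_nQ_{n+1},\qquad|\beta_n|^2\le\lambda_{n+1}Q_n.$$

The second is a condition of the Hillery–Zubairy type [12]. Put $r_n=\sqrt{Q_n/\lambda_n}$ and $I_t=\{n:r_n>t\}$. A decomposition into level sets, as used for dense subgraphs [13], and Observation 3 yield

$$
\begin{aligned}
\beta&\le\sum_nc_nc_{n+1}\min(r_n,r_{n+1})=\int_0^\infty e(I_t)\,dt\\
&\le f_M\int_0^\infty\lambda(I_t)\,dt=f_M\sum_n\lambda_nr_n\le f_M\sqrt{\bar n}.
\end{aligned}
$$

This is (c).

Assume (c). Eve performs the square-root measurement. On outcome $k$ she resends a thermal state of mean photon number $\bar n-\beta^2/f_M^2$, displaced by $\beta\omega^k/f_M$. By Eq. (5), this produces $(\beta,\bar n)$, which proves (a).

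Observation 2, applied to this device, gives $f\ge f_M$. Conversely, any POVM followed by preparation of the coherent state $|\tilde\xi_k\rangle$ gives $\beta=\bar n=\|\tilde\xi\|^2$. Then (c) implies $\|\tilde\xi\|\le f_M$. ∎

### B. Lossy and Noisy Channels

Suppose that the device multiplies amplitudes by $\sqrt\eta$ and that the quadrature variance, averaged over $\hat x$, $\hat p$, and the signals, is $V$. Then $\bar n=\eta\alpha^2+V-\frac12$. These data verify entanglement exactly when

$$V<\frac12+\eta\alpha^2\big(f_M^{-2}-1\big). \tag{6}$$

Equation (4) gives $f_3=\alpha+\alpha^2/\sqrt2+O(\alpha^3)$, and $f_M=\alpha+O(\alpha^3)$ for $M\ge4$. The threshold is therefore

$$
\begin{aligned}
&\tfrac12+\eta\,[1-\sqrt2\,\alpha+O(\alpha^2)]&&\text{for }M=3,\\
&\tfrac12+\eta\,[1+O(\alpha^2)]&&\text{for }M\ge4.
\end{aligned}
$$

A phase-insensitive Gaussian channel breaks entanglement exactly when $V\ge\frac12+\eta$ [4, 10]. This proves the numerical finding of Ref. [4] that three weak states are optimal. It also agrees with the different initial slopes seen there for $M=3$ and $M\ge4$.

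In general, the individual variances may carry more information than their average. They do not for the usual four-state alphabet $|\alpha e^{i\pi/4}i^j\rangle$ when all measured variances of $\hat x$ and $\hat p$ equal $V$. The attack above is symmetric under reflection in the diagonal through each signal. It therefore reproduces every measured moment, and Eq. (6) is exact for the complete data set.

## IV. STOKES OPERATORS AND THE TOTAL INTENSITY

Now the local oscillator also passes through the device. Its input state is the same for all signals, so it does not help Eve's measurement, and $f$ is unchanged. She may, however, resend any state of the signal mode $\hat a$ and the reference mode $\hat b$. Bob measures the first two moments of

$$\hat S_2=\hat a^\dagger\hat b+\hat b^\dagger\hat a,\qquad\hat S_3=i(\hat b^\dagger\hat a-\hat a^\dagger\hat b),$$

and the mean of $\hat S_0=\hat n_a+\hat n_b$. He knows neither the variance of $\hat S_0$ nor any moment of $\hat S_1=\hat n_a-\hat n_b$. This is the setting of Sec. V B of Ref. [2].

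We use $[\hat S_1,\hat S_2]=2i\hat S_3$ and its cyclic permutations, the identity $\hat S_1^2+\hat S_2^2+\hat S_3^2=\hat S_0(\hat S_0+2)$, and the operators

$$\hat Z=\hat S_2-i\hat S_3=2\hat b^\dagger\hat a,\qquad \hat W=\hat S_2^2+\hat S_3^2-2\hat S_0=4\hat n_a\hat n_b.$$

All measured operators commute with $\hat S_0$. By including the resent photon number in the outcome $k$, we may therefore assume in every lower bound that each $\sigma_k$ has a definite photon number.

### A. Uncertainty Relations without $\hat S_1$

The usual uncertainty relation for $\hat S_2$ and $\hat S_3$ involves the unknown $\langle\hat S_1\rangle$. We need relations involving measured quantities only. The first one below rests on the positivity of the two-photon reduced state, an approach to spin moments developed in Ref. [14].

*Observation 5:* Every two-mode state with exactly $n$ photons satisfies

$$|\langle\hat Z\rangle|\le1+\langle\hat W\rangle^{1/2}. \tag{7}$$

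With $y=\langle\hat S_2\rangle$, $v_2=\mathrm{Var}(\hat S_2)$, and $v_3=\langle\hat S_3^2\rangle$, it also satisfies, for all $t>0$,

$$t(v_2+8)+t^{-1}(v_3+8)\ge2n-2|y|. \tag{8}$$

*Proof:* Both claims are trivial for $n=0$, so let $n\ge1$. Let $\psi$ be the state or a purification of it.

A phase shift of mode $\hat a$ makes $\langle\hat Z\rangle$ real and non-negative without changing $\hat W$. Then

$$(n-1)\langle\hat b^\dagger\hat a\rangle=\langle\hat b^\dagger\hat S_0\hat a\rangle=\mathrm{Re}\,\big\langle\hat a\hat b\psi\,\big|\,(\hat a^2+\hat b^2)\psi\big\rangle.$$

We have $\|\hat a\hat b\psi\|=\frac12\langle\hat W\rangle^{1/2}$. Furthermore, $\hat a^2+\hat b^2=2\hat d_+\hat d_-$ for the orthogonal modes $\hat d_\pm=(\hat a\pm i\hat b)/\sqrt2$. Their photon numbers add up to $n$, so $\|(\hat a^2+\hat b^2)\psi\|\le n$. Hence

$$(1-1/n)\,|\langle\hat Z\rangle|\le\langle\hat W\rangle^{1/2}.$$

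Since $|\langle\hat Z\rangle|\le n$, Eq. (7) follows.

For Eq. (8), put $\hat K=\frac12(\hat S_1\hat S_3+\hat S_3\hat S_1)$. The commutation relations give

$$\hat S_1\hat S_3=\hat K-i\hat S_2,\qquad[\hat S_2,\hat K]=2i(\hat S_1^2-\hat S_3^2).$$

Consequently,

$$
\begin{aligned}
\mathrm{Im}\,\langle(\hat S_2-y)\hat S_1\hat S_3\rangle&=\langle\hat S_1^2-\hat S_3^2\rangle-v_2\\
&=n(n+2)-y^2-2(v_2+v_3).
\end{aligned}
$$

The left side is at most $n\sqrt{v_2v_3}$, because $\hat S_1$ has norm $n$ on the $n$-photon subspace. Using $y^2\le n|y|$, we find

$$F:=tv_2+t^{-1}v_3\ge2\sqrt{v_2v_3}\ge2n-2|y|-\frac{4(v_2+v_3)}n.$$

If $F\ge2n$, Eq. (8) is immediate. Otherwise $v_2+v_3\le(t+t^{-1})F<2n(t+t^{-1})$, and inserting this into the last inequality gives Eq. (8). ∎

### B. States for an Intercept-Resend Attack

Equation (8) allows Eve to hide about $|y|$ photons, which count toward the intensity but cause no shot noise. She can nearly achieve this. For $\mu>0$, let

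$$\varepsilon=\tfrac34(2\mu)^{2/3}. \tag{9}$$

*Observation 6:* Suppose that $N>\mu+\varepsilon$, that $v_2,v_3>\varepsilon$, and that

$$\sqrt{(v_2-\varepsilon)(v_3-\varepsilon)}>N-\mu.$$

Then some two-mode state has $\langle\hat S_2\rangle=\mu$, $\langle\hat S_3\rangle=0$, $\langle\hat S_0\rangle=N$, and $\mathrm{Var}(\hat S_{2,3})=v_{2,3}$.

The proof is given in Appendix B. The state is a mixture of a dim squeezed pulse, which carries the signal, and a rare bright pulse, which supplies the intensity. Mixtures of this kind were proposed in Ref. [2]. The exponent $2/3$ is that of planar spin squeezing [15].

### C. The Binary Protocol

For the signals $|\pm\alpha\rangle$ with overlap $s$, define

$$m=\tfrac12\big(\langle\hat S_2\rangle_0-\langle\hat S_2\rangle_1\big),\qquad N=\overline{\langle\hat S_0\rangle_j},$$

$$V_2=\overline{\langle\hat S_2^2\rangle_j}-m^2,\qquad V_3=\overline{\langle\hat S_3^2\rangle_j}.$$

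We take $m>0$. In the channel model of Ref. [2], the means are $\langle\hat S_2\rangle_j=\pm m$ and $\langle\hat S_3\rangle_j=0$, and $V_2,V_3$ are the observed variances. Set

$$\mu=\frac m{\sqrt{1-s^2}},\qquad D=V_2-s^2\mu^2,$$

and let $\varepsilon$ be given by Eq. (9).

*Observation 7 (verification from the total intensity):*

(a) Every classical device satisfies $D\ge0$ and

$$\sqrt{(D+9)(V_3+9)}\ge N-\mu. \tag{10}$$

(b) Suppose that $N>\mu+\varepsilon$, that $D,V_3>\varepsilon$, and that

$$\sqrt{(D-\varepsilon)(V_3-\varepsilon)}>N-\mu. \tag{11}$$

Then a classical device produces, for each signal separately, the means $\pm m$ and $0$, the variances $V_2$ and $V_3$, and the total intensity $N$.

*Proof:* (a) Let $y_k=\mathrm{Tr}(\sigma_k\hat S_2)$ and $R=\|y\|$. Observations 2 and 4 give $R\ge\mu$. Since $\overline{\langle\hat S_2^2\rangle_j}=D+\mu^2$,

$$\sum_kw_k\mathrm{Var}_{\sigma_k}(\hat S_2)=D-(R^2-\mu^2). \tag{12}$$

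In particular, $D\ge0$. Now average Eq. (8) over $k$ and use $\sum_kw_k|y_k|\le R$:

$$
\begin{aligned}
t(D+8)+t^{-1}(V_3+8)&\ge2(N-\mu)+t(R^2-\mu^2)-2(R-\mu)\\
&\ge2(N-\mu)+t(R-\mu)^2-2(R-\mu)\\
&\ge2(N-\mu)-t^{-1}.
\end{aligned}
$$

Thus $t(D+9)+t^{-1}(V_3+9)\ge2(N-\mu)$ for all $t>0$. Minimizing over $t$ gives Eq. (10).

(b) Take the state of Observation 6 with $v_2=D$ and $v_3=V_3$. Eve performs the square-root measurement. She resends this state on outcome $0$, and its image under $\hat a\to-\hat a$ on outcome $1$. By Eq. (5), the means of $\hat S_2$ are $\pm f_2\mu=\pm m$, and its variance is $D+\mu^2-m^2=V_2$. The other moments are the same for both resent states. ∎

For equal variances $V_2=V_3=V$, define

$$\Phi(L)=\frac{s^2\mu^2}2+\sqrt{\frac{s^4\mu^4}4+L^2},$$

the positive solution $V$ of $(V-s^2\mu^2)V=L^2$. For $N>\mu+\varepsilon$, the infimum $V_*$ of the classically attainable variances satisfies

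$$\boxed{\ \Phi(N-\mu)-9\ \le\ V_*\ \le\ \Phi(N-\mu)+\tfrac34(2\mu)^{2/3}.\ } \tag{13}$$

Channel loss enters only through the measured $m$ and $N$. For a fixed signal amplitude and transmission, $\mu$ is of order $\sqrt N$. The threshold is then of order $N$, and the undecided window has width $O(N^{1/3})$.

As an example, take the lossless case of Ref. [2] with a reference amplitude of $100$, and let $s=1/2$. Then $N\approx10^4$, $\mu\approx136$, and $\Phi(N-\mu)\approx12442$. Entanglement is verified for $V<12430$, and an attack exists for $V>12480$. The test thus tolerates excess noise of 24% of the shot noise, where the criterion of Ref. [2] verified nothing even without excess noise.

### D. Arbitrary Test States

For a general ensemble, pure or mixed, put $m=|\overline{\xi_j^*\langle\hat Z\rangle_j}|$ and $W=\overline{\langle\hat W\rangle_j}$. Both are determined by Bob's data.

*Observation 8 (general ensembles):* Every classical device satisfies

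$$m\le f\,\big(1+\sqrt W\big). \tag{14}$$

For phase-shift keying, let $\mu=m/f_M\ge1$, so that Eq. (14) reads $W\ge\mu^2-2\mu+1$. Conversely, every triple $(m,W,N)$ with $N>\mu+\varepsilon$ and $W>\mu^2-2\mu+2\varepsilon$ is produced by a classical device.

*Proof:* For $z_k=\mathrm{Tr}(\sigma_k\hat Z)$, Eq. (7) and the triangle inequality give $\|z\|\le1+\sqrt W$. Observation 2 then gives Eq. (14).

For the converse, choose $v_2=v_3=N+(W-\mu^2)/2$. This exceeds $N-\mu+\varepsilon$, so Observation 6 supplies a state with $\langle\hat Z\rangle=\mu$, $\langle\hat W\rangle=W$, and $\langle\hat S_0\rangle=N$. On outcome $k$ of the square-root measurement, Eve resends it with the signal phase shifted by $2\pi k/M$. The shift multiplies $\langle\hat Z\rangle$ by $\omega^k$ and preserves $\hat W$ and $\hat S_0$. Equation (5) completes the proof. ∎

Suppose that the actual device delivers a coherent reference of $n_{LO}$ photons, uncorrelated with the signal. Bob does not need to assume this. He observes $m=2\sqrt{n_{LO}}\,\beta$ and $W=4n_{LO}\bar n$, and he verifies entanglement whenever

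$$\beta>f_M\Big(\sqrt{\bar n}+\frac1{2\sqrt{n_{LO}}}\Big). \tag{15}$$

Every violation of the exact benchmark in Observation 4 therefore survives if the reference is bright enough. By Sec. III B, three weak coherent states then certify every phase-insensitive Gaussian channel that is not entanglement breaking.

## V. ADDITIONAL MEASUREMENTS AND ADDITIONAL MODES

### A. Measuring $\hat S_1$

If Bob measures $\hat S_1$, we can replace Eq. (8) by the standard relation $tv_2+t^{-1}v_3\ge2|\langle\hat S_1\rangle|$. Averaging and using Eq. (12) gives

$$\sqrt{DV_3}\ge\big|\overline{\langle\hat S_1\rangle_j}\big|. \tag{16}$$

The same argument applies to trusted quadratures, with $\hat x,\hat p$ in place of $\hat S_2,\hat S_3$ and $\frac12$ on the right. For equal variances it gives $V\ge\Phi(\frac12)$ with $s^2\mu^2=\eta s^2\ln s/(s^2-1)$. This is the attack curve whose optimality was found numerically in Ref. [2].

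For a weak signal, the right side of Eq. (16) is $N-O(1)$. Measuring $\hat S_1$ thus verifies entanglement up to $V=\Phi(N)-O(1)$. By Eq. (13), this exceeds the total-intensity threshold by

$$\frac{\mu N}{\sqrt{N^2+s^4\mu^4/4}}+O(N^{1/3}).$$

The gap is of order $\sqrt N$ and vanishes relative to the shot noise. Reference [2] noticed that such a gap grows more slowly than the intensity, and this formula gives its size for the optimal attack.

### B. Multimode Detectors

Like Ref. [2], we have assumed that exactly two modes reach Bob's detectors. The total-intensity test depends on this assumption.

Suppose that the detectors also respond to two further pairs of modes, $(\hat a_1,\hat b_1)$ and $(\hat a_2,\hat b_2)$, so that Bob measures Stokes operators summed over all pairs. The singlet states

$$(\hat a_1^\dagger\hat b_2^\dagger-\hat b_1^\dagger\hat a_2^\dagger)^r|0\rangle$$

contain $2r$ photons and are annihilated by the summed $\hat S_1$, $\hat S_2$, and $\hat S_3$. By adding a mixture of them, Eve raises $\langle\hat S_0\rangle$ at will and changes nothing else.

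She can therefore apply Observation 7(b) at an intensity just above $\mu+\varepsilon$ and supply the rest with singlets. All data with $D,V_3>2\varepsilon$ and $N>\mu+\varepsilon$ then become classical. A receiver that relies on the total intensity must filter its input modes. Equation (16) uses only the commutation relations and remains valid without such a filter.

## VI. CONCLUSION

The mean total intensity is enough to verify effective entanglement when the phase reference is untrusted and the detector sees two modes. The failure found in Ref. [2] was thus due to the chosen EVM, and the data themselves support a test that is asymptotically as strong as the one based on $\hat S_1$. We have also determined the exact classical trade-off between gain and mean noise for all phase-shift-keyed coherent alphabets. The EVM criterion attains it, although physical EVMs have no finite algebraic description.

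Some questions remain. We have not determined the threshold inside the window of Eq. (13). For larger alphabets, our bounds are sharp for the averaged moments, and signal-resolved variances may verify more. Finally, a finite-sample version of the test would have to control rare bright pulses.

## APPENDIX A: PROOF OF OBSERVATION 3

Write $\gamma=\alpha^2$ and $p_k=e^{-\gamma}\gamma^k/k!$, and let $\mathbb E$ denote the mean with respect to $p_k$.

**Lower bounds on $f_M$.** The Cauchy–Schwarz inequality in each residue class gives

$$f_M\ge\sum_k\sqrt{p_kp_{k+1}}=\sqrt\gamma\;\mathbb E\,(k+1)^{-1/2}.$$

For $u>-1$ we have $(1+u)^{-1/2}\ge1-\frac u2+\frac{3u^2}8-\frac{5u^3}{16}$, since the fourth derivative is positive. Insert $u=(k-\gamma)/(\gamma+1)$. The second and third central moments of $k$ both equal $\gamma$, so

$$f_M\ge\sqrt{\frac\gamma{\gamma+1}}\left(1+\frac{\gamma(6\gamma+1)}{16(\gamma+1)^3}\right).$$

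This implies

$$f_M^2\ge\frac\gamma{\gamma+1}\quad\text{for all }\gamma,\qquad f_M^2\ge\frac{\gamma+1}{\gamma+2}\quad\text{for }\gamma\ge\tfrac94. \tag{A1}$$

For the second bound, it suffices that $\gamma^2(\gamma+2)(6\gamma+1)\ge8(\gamma+1)^3$. This is equivalent to $6\gamma+5\ge22/\gamma+24/\gamma^2+8/\gamma^3$, which holds at $\gamma=9/4$ and hence for all larger $\gamma$.

**A maximizing arc.** Suppose that $g=\max_{I\ne\emptyset}e(I)/\lambda(I)$ exceeds $f_M$. A maximizer is then a proper subset of $\mathbb Z_M$. Both $e$ and $\lambda$ are additive over its connected components, so we may take it to be an arc $I=\{l,\dots,r\}$. Its length $L$ satisfies $2\le L\le M-1$. The adjacency matrix of a path on $L$ vertices has largest eigenvalue $2\cos[\pi/(L+1)]$, so

$$g\le\cos(\pi/M)<1. \tag{A2}$$

Neither adding a neighbor to $I$ nor removing an endpoint can increase the ratio. Therefore

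$$c_l\le gc_{l-1},\qquad c_r\le gc_{r+1},\qquad c_{l+1}\ge gc_l,\qquad c_{r-1}\ge gc_r. \tag{A3}$$

We derive a contradiction in three cases, which cover all parameters.

**Case 1: $\gamma\ge\cot^2(\pi/M)$.** By Eqs. (A2) and (A1), $g^2\le\cos^2(\pi/M)\le\gamma/(\gamma+1)\le f_M^2$. This case includes $M=2$.

**Case 2: $\gamma\ge9/4$.** We first show that every set $\{n:\lambda_n>h\}$ is connected on the cycle. This property holds for a point mass. It is preserved by the map $\lambda_n\mapsto(1-\theta)\lambda_n+\theta\lambda_{n-1}$ for $0\le\theta\le1$, because this map samples the piecewise linear interpolant on the circle, whose superlevel sets are also connected. The property thus holds for binomial distributions modulo $M$. It passes to the Poisson limit, since its failure is an open condition.

Let $H=\max(\lambda_l,\lambda_r)$. By Eq. (A3), some point outside $I$ has weight greater than $H$. Connectedness then forces $\lambda_n\le H$ throughout $I$. In particular, $p_k\le H$ whenever $k$ has its residue in $I$. We also have $\lambda(I)\le1-H$.

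The Poisson distribution has a mode at $k_0=\lfloor\gamma\rfloor$. Comparison with geometric series gives, for $K>k_0$,

$$\sum_{k\ge K}\frac{p_k}{p_K}\le1+\frac\gamma{\gamma+1}\sum_{i\ge0}\Big(\frac\gamma{\gamma+2}\Big)^i\le\frac{\gamma+3}2,$$

and, for $K<k_0$,

$$\sum_{k\le K}\frac{p_k}{p_K}\le1+\frac{\gamma-1}\gamma\sum_{i\ge0}\Big(\frac{\gamma-2}\gamma\Big)^i=\frac{\gamma+1}2.$$

The terms with $k\ne k_0$ and $p_k\le H$ form at most two such tails, so their sum is at most $(\gamma+2)H$.

If $p_{k_0}>H$, this gives $\lambda(I)\le(\gamma+2)H$ directly. If $p_{k_0}\le H$, all terms are at most $H$, so $1\le(\gamma+3)H$ and again $\lambda(I)\le1-H\le(\gamma+2)H$.

By the Cauchy–Schwarz inequality, $e(I)^2\le[\lambda(I)-\lambda_l][\lambda(I)-\lambda_r]$. Hence

$$g^2\le1-\frac H{\lambda(I)}\le\frac{\gamma+1}{\gamma+2}\le f_M^2,$$

which contradicts $g>f_M$.

**Case 3: $\gamma<\min\{\cot^2(\pi/M),\,9/4\}$.** Let

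$$\nu_n=\mathbb E[k\mid k\equiv n]=\gamma\lambda_{n-1}/\lambda_n.$$

Then $\nu_n\nu_{n-1}=\mathbb E[k(k-1)\mid k\equiv n]\ge\nu_n^2-\nu_n$, so $\nu_n\le\nu_{n-1}+1$.

We claim that $\nu_0<1$. This is equivalent to

$$\sum_{q=M,2M,\dots}(q-1)\frac{\gamma^q}{q!}<1.$$

- For $M=3,4$ we have $\gamma<1$, and the sum is less than $\sum_{q\ge3}(q-1)/q!=\frac12$.
- For $M=5$ we have $\gamma<1.9$, and the first term is less than $0.83$.
- For $M\ge6$ the first term is at most $5(9/4)^6/720<0.91$, since $(q-1)(9/4)^q/q!$ decreases for $q\ge6$.

For $M\ge5$, the remaining terms add at most $\sum_{q\ge10}(q-1)(9/4)^q/q!<0.02$. Indeed, this series starts below $0.01$ and has successive ratios below $\frac14$. The claim follows.

We conclude that $n\le\nu_n<n+1$ for $n=0,\dots,M-1$. Thus $\nu_n\ge\nu_{n+1}$ holds at only one position on the cycle, namely $n=M-1$. But Eq. (A3) gives

$$\nu_l\ge\gamma/g^2\ge\nu_{l+1},\qquad\nu_r\ge\gamma g^2\ge\nu_{r+1},$$

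with $l\ne r$. This is a contradiction. ∎

## APPENDIX B: PROOF OF OBSERVATION 6

**The dim pulse.** In terms of the modes $\hat a_\pm=(\hat a\pm\hat b)/\sqrt2$,

$$\hat S_2=\hat n_+-\hat n_-,\qquad\hat S_3=\hat p_+\hat x_--\hat x_+\hat p_-.$$

Take a product of pure Gaussian states with $\langle\hat x_+\rangle=\sqrt{2\mu}$, all other means zero, and

$$\mathrm{Var}(\hat x_+)=\mathrm{Var}(\hat p_-)=\frac1{2q},\qquad\mathrm{Var}(\hat p_+)=\mathrm{Var}(\hat x_-)=\frac q2.$$

This state has $\langle\hat S_2\rangle=\mu$, $\langle\hat S_3\rangle=0$, and mean photon number

$$N_0=\mu+\tfrac12(q+q^{-1}-2).$$

The photon-number variances are $\mathrm{Var}(\hat n_-)=(q-q^{-1})^2/8$ and $\mathrm{Var}(\hat n_+)=\mu/q+\mathrm{Var}(\hat n_-)$. Moreover,

$$\langle\hat S_3^2\rangle=\frac{q^2}4+\Big(2\mu+\frac1{2q}\Big)\frac1{2q}-\frac12.$$

Both Stokes variances therefore equal

$$v_0=\frac\mu q+\frac{(q-q^{-1})^2}4.$$

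Choose $q=\max\{1,(2\mu)^{1/3}\}$ and call the resulting state $\tau(\mu)$. For $\mu\ge\frac12$, we have $v_0\le\frac34q^2=\varepsilon$ and $0\le N_0-\mu\le q/2\le\varepsilon$. For $\mu<\frac12$, we have $v_0=\mu\le\varepsilon$ and $N_0=\mu$.

**The bright pulse.** Put

$$L=N-N_0,\qquad u_{2,3}=\frac{v_{2,3}-v_0}L.$$

The hypotheses give $0<L\le N-\mu$, $u_{2,3}>0$, and $u_2u_3>1$. There is therefore a centered Gaussian state of mode $\hat a$ with $\mathrm{Var}(\hat x)=u_2/2$ and $\mathrm{Var}(\hat p)=u_3/2$. Denote its mean photon number by $n_a$.

For $0<\delta<1$, let $\tau'_\delta$ be the product of this state with a coherent state of mode $\hat b$ of real amplitude $\sqrt{L/\delta}$. In $\tau'_\delta$,

$$\langle\hat S_{2,3}\rangle=0,\qquad\langle\hat S_{2,3}^2\rangle=\frac{Lu_{2,3}}\delta+n_a,\qquad\langle\hat S_0\rangle=\frac L\delta+n_a.$$

**The mixture.** The state

$$(1-\delta)\,\tau\Big(\frac\mu{1-\delta}\Big)+\delta\,\tau'_\delta$$

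has $\langle\hat S_2\rangle=\mu$ and $\langle\hat S_3\rangle=0$. As $\delta\to0$, its triple $(\mathrm{Var}\,\hat S_2,\mathrm{Var}\,\hat S_3,\langle\hat S_0\rangle)$ tends to

$$(v_0+Lu_2,\ v_0+Lu_3,\ N_0+L)=(v_2,v_3,N).$$

The triples attained by states with these fixed means form a convex subset of $\mathbb R^3$. We have shown that its closure contains the open set defined by the hypotheses. A convex subset of $\mathbb R^3$ contains the interior of its closure, so each such triple is attained exactly. ∎
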